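\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\DeclareMathOperator{\divg}{div}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Carleson estimates without positivity]
{Carleson estimates for sign-changing solutions and elliptic systems on domains with lower dimensional boundaries}
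\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Li and Mayboroda proved that, under a weak Dahlberg--Kenig--Pipher condition, positive solutions of a real elliptic equation in $\R^n\setminus\R^d$ that vanish on $\R^d$ are close to multiples of the distance to $\R^d$, with a Carleson measure estimate. We prove such an estimate for all solutions of all complex elliptic systems that satisfy this condition, with any constant. The distance is replaced by an explicit sequence of homogeneous profiles, and the estimate holds over the balls where the energy is doubling. Both changes are necessary, and both disappear for positive solutions. We also find the best decay exponent in the small constant version of the theorem: it is $\sqrt5-1$ in co-dimension two and $2$ in all higher co-dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

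David, Li and Mayboroda showed, first in the half-space \cite{DLM1} and then in $\R^n\setminus\R^d$ with $d<n-1$ \cite{DLM2}, that the Green function of an operator satisfying a weak Dahlberg--Kenig--Pipher (DKP) condition is almost affine, with a Carleson estimate on the error. Their theorem concerns positive solutions of a single real equation. Here we remove these three restrictions, and we determine the best exponent in the small constant version of the theorem.

Estimates of this type have been applied to the elliptic measure \cite{BTZ}, and obtained on domains with uniformly rectifiable boundaries \cite{DFM2,FLM,FL}. These works all deal with positive solutions, and rely on Harnack's inequality, the comparison principle or the elliptic measure. Solutions that change sign are usually studied in the context of unique continuation at the boundary, where doubling takes the place of positivity; see \cite{AEK,To}, and \cite{EJS} for higher co-dimensions. The main tool there is an almost monotone frequency function, which calls for real coefficients with some smoothness. The weak DKP condition allows arbitrary coefficients on any given compact subset of the domain, and for systems none of these tools is available.

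Let $d\ge1$ and $k=n-d\ge2$. Points of $\R^n$ are written $(x,t)\in\R^d\times\R^k$, and $\Gamma=\{t=0\}$ is identified with $\R^d$. We put $\rho=|t|$, $\omega=t/|t|$ (a column vector), and
\[
dm=|t|^{1-k}\,dx\,dt=dx\,d\rho\,d\omega .
\]
For $x\in\Gamma$, $B(x,r)$ is a ball of $\R^n$, $\Delta(x,r)=B(x,r)\cap\Gamma$, and $T(x,r)$ is the half ball of $\R^{d+1}_+$ over $\Delta(x,r)$. When $x=0$ we write $B_r$ and $\Delta_r$.

We consider $\LL=-\divg(|t|^{1-k}\A\nabla)$ acting on $\C^\ell$-valued functions, $\ell\ge1$. Thus $\A$ is a measurable $n\times n$ matrix whose entries are complex $\ell\times\ell$ matrices. We always assume that
\begin{equation}\label{ell}
|\A\xi|\le\mu_0|\xi|
\quad\text{and}\quad
\operatorname{Re}\langle\A\xi,\xi\rangle\ge\mu_0^{-1}|\xi|^2
\qquad\text{for }\xi\in(\C^\ell)^n.
\end{equation}
The next three definitions are those of \cite{DLM2}, with matrices in place of real numbers.

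\begin{defn}[Carleson norms]
For a function $f\ge0$ on $\R^{d+1}_+$ and a surface ball $\Delta_0$, set
\[
\norm{f\,\frac{dxdr}r}_{\cC(\Delta_0)}
=\sup_{\Delta(y,s)\subset\Delta_0}\frac1{|\Delta(y,s)|}\int_{T(y,s)}f(x,r)\,\frac{dxdr}r .
\]
The norm $\|\cdot\|_{\cC}$ is obtained by taking the supremum over all surface balls.
\end{defn}

\begin{defn}[The class $\cA_0$]
We denote by $\cA_0=\cA_0(\mu_0)$ the set of matrices
\[
\A_0=\begin{bmatrix}A_0&\mathbf b_0\,\omega^T\\ \omega\,\mathbf c_0&d_0I_k\end{bmatrix}
\]
that satisfy \eqref{ell}, where $A_0$, $\mathbf b_0$, $\mathbf c_0$, $d_0$ are constant arrays of sizes $d\times d$, $d\times1$, $1\times d$, $1\times1$, with entries in $\C^{\ell\times\ell}$. We call them \emph{models}, and write $\LL_0$ for the corresponding operators.
\end{defn}

\begin{defn}[Weak DKP condition]
Let $W(x,r)=\Delta(x,r)\times\{r/2\le|t|\le r\}$ and
\[
\alpha(x,r)=\inf_{\A_0\in\cA_0}\Big(\fint_{W(x,r)}|\A-\A_0|^2\,dm\Big)^{1/2}.
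\]
The matrix $\A$ satisfies the weak DKP condition with constant $M$ in $\Delta_0$ if $\|\alpha^2\frac{dxdr}r\|_{\cC(\Delta_0)}\le M$. When $\Delta_0$ is not mentioned, we use the norm $\|\cdot\|_\cC$.
\end{defn}

We now describe the functions that will approximate the solutions. For $j\ge0$, let $\lambda_j=j(j+k-2)$, and let
\[
\sigma_j=\tfrac12+\sqrt{\tfrac14+\lambda_j}
\]
be the positive root of $\sigma(\sigma-1)=\lambda_j$. Let $\cP_j$ be the space of functions $\rho^{\sigma_j}Y(\omega)$, where $Y$ is a $\C^\ell$-valued spherical harmonic of degree $j$. These functions solve $\LL_0P=0$ for every model, and $\cP_0=\{\xi|t|:\xi\in\C^\ell\}$. Set
\begin{equation}\label{defbeta}
E_u(x,r)=\fint_{B(x,r)}|\nabla u|^2dm,\qquad
\beta_{u,j}(x,r)=\inf_{P\in\cP_j}\frac{E_{u-P}(x,r)}{E_u(x,r)}\le1,
\end{equation}
with $\beta_{u,j}=0$ when $E_u=0$. Then $\beta_{u,0}$ is the number called $\beta_u$ in \cite{DLM2}, and the main results of that paper read as follows. Solutions that vanish on $\Gamma$ are defined in Section~\ref{sec pre}.

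\begin{thm}[\cite{DLM2}, Theorems 1.16 and 1.18]\label{old}
Let $\ell=1$, and let $\A$ be real and satisfy the weak DKP condition with constant $M$. Let $u\ge0$ be a solution of $\LL u=0$ in $B(x_0,R)$ that vanishes on $\Gamma$. Then
\begin{equation}\label{old1}
\norm{\beta_{u,0}\frac{dxdr}r}_{\cC(\Delta(x_0,R/2))}\le C(1+M).
\end{equation}
Moreover, for some $a>0$ and all $\tau\le1/2$, the norm in $\cC(\Delta(x_0,\tau R))$ is at most $C\tau^a+CM$.
\end{thm}

Without positivity, \eqref{old1} fails for two reasons, already when $\A=I$. First, if $u\in\cP_j\setminus\{0\}$, then $\beta_{u,i}\equiv1$ for all $i\ne j$, while $E_u(x,r)=4^{\sigma_j-1}E_u(x,r/2)$ everywhere. So every $\cP_j$ has to be allowed. Second, let $u=e^{i\lambda x_1}\sinh(\lambda|t|)$. When $\lambda r\ge1$, a fixed fraction of $E_u(x,r)$ comes from $\nabla_xu$, so $\inf_j\beta_{u,j}(x,r)\ge c$. The Carleson norm of $\inf_j\beta_{u,j}$ on $\Delta_1$ is thus at least $c\log\lambda$, and balls where the energy is far from doubling have to be discarded.

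We shall see that there is no other obstruction. For $N\ge1$, put
\[
\cG_N=\big\{(x,r):0<E_u(x,r)\le N\,E_u(x,r/2)\big\}
\]
and
\begin{equation}\label{defbetaN}
\beta_u^N(x,r)=\one_{\cG_N}(x,r)\,\min\big\{\beta_{u,j}(x,r):4^{\sigma_j-1}\le N\big\}.
\end{equation}
Here is our main result.

\begin{thm}\label{mt}
Let $\A$ satisfy \eqref{ell} and the weak DKP condition in $\Delta(x_0,R)$, with any constant $M<\infty$. Let $u$ be any solution of the system $\LL u=0$ in $B(x_0,R)$ that vanishes on $\Gamma$. Then for every $N\ge1$,
\begin{equation}\label{eq mt}
\norm{\beta_u^N(x,r)\frac{dxdr}r}_{\cC(\Delta(x_0,R/2))}\le C_N(1+M),
\end{equation}
where $C_N$ depends only on $N$, $n$, $\ell$ and $\mu_0$.
\end{thm}

We do not assume that $u$ is doubling at all scales, or that $\LL$ has the unique continuation property. A positive solution of a real equation is doubling, and it stays away from $\cP_j$ for $j\ge1$. Hence Theorem~\ref{mt} contains \eqref{old1}; see Section~\ref{sec cons}. It also shows that only the orders of vanishing $\sigma_j$ and $\infty$ occur on sets of positive measure.

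\begin{cor}\label{cor order}
In the setting of Theorem~\ref{mt}, for almost every $x\in\Delta(x_0,R/2)$ one of the following holds.
\begin{enumerate}
\item The ratio $E_u(x,r)/E_u(x,r/2)$, read as $\infty$ when the denominator vanishes, tends to $\infty$ as $r\to0$.
\item For some $j$ this ratio tends to $4^{\sigma_j-1}$, and $\beta_{u,j}(x,r)\frac{dr}r$ is integrable near $0$.
\end{enumerate}
\end{cor}

The exponent $a$ of Theorem~\ref{old} comes from a compactness argument. Our second theorem gives its best value, and applies to systems too. Set
\[
a_*=2\min\{1,\sigma_1-1\}=
\begin{cases}\sqrt5-1&\text{if }n-d=2,\\ 2&\text{if }n-d\ge3.\end{cases}
\]

\begin{thm}\label{mt2}
There are $\eps,C>0$, depending only on $n$, $\ell$ and $\mu_0$, with the following property. Let $\A$, $M$ and $u$ be as in Theorem~\ref{mt}, and assume either that
\begin{enumerate}
\item[(a)] $\ell=1$, $\A$ is real and $u\ge0$, or that
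\item[(b)] $M\le\eps$, $E_u(x_0,R)<\infty$ and $\beta_{u,0}(x_0,R)\le\eps$.
\end{enumerate}
Then for $0<\tau\le1/2$,
\begin{equation}\label{eq mt2}
\norm{\beta_{u,0}(x,r)\frac{dxdr}r}_{\cC(\Delta(x_0,\tau R))}\le C\tau^{a_*}+CM .
\end{equation}
\end{thm}

In particular, systems with a small DKP constant have a substitute for the Green function with pole at infinity, and it is almost affine.

\begin{cor}\label{cor green}
Assume that $\A$ satisfies the weak DKP condition with a sufficiently small constant $M$. For each $\xi\in\C^\ell$ there is a solution $G$ of $\LL G=0$ in $\R^n$, vanishing on $\Gamma$, whose best approximation from $\cP_0$ in $B_1$ is $\xi|t|$, and such that $\|\beta_{G,0}\frac{dxdr}r\|_\cC\le CM$.
\end{cor}

Let us discuss optimality. The two examples above show that no value of $j$ can be left out of \eqref{defbetaN}, and that the factor $\one_{\cG_N}$ cannot be dropped. The exponent $a_*$ cannot be increased. Indeed, take $\A=I$, and
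\[
u=|t|+\tfrac12|t|^{\sigma_1}\omega_1\ \text{ if }k=2,\qquad
u=|t|+\tfrac12x_1|t|\ \text{ if }k\ge3 .
\]
These solutions are positive in $B_1\setminus\Gamma$, and $\beta_{u,0}(x,r)\approx r^{a_*}$ in $T(0,1/2)$. On the other hand, we obtain $C_N$ by compactness, and we do not know how fast it must grow with $N$. The proofs also apply to $\R^{d+1}_+$, with the sphere reduced to a point. There $\cA_0$ consists of all constant matrices satisfying \eqref{ell}, only $\cP_0$ is present, and $a_*=2$.

The main new difficulty is that the spaces $\cP_j$, $j\ge1$, are unstable. A small component of lower angular degree grows as the scale decreases, so $\beta_{u,j}$ satisfies no decay estimate like the one in \cite{DLM2}. We control it instead by its value at a larger scale \emph{and} by its average at a smaller scale (Lemma~\ref{lem twosided}). To count the balls where $u$ is not close to any $\cP_j$, we use an integer valued substitute for the frequency.

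Several ingredients are borrowed. The comparison with a model at each scale, and Lemma~\ref{lem gamma}, come from \cite{DLM1,DLM2}. The three-scale inequality in Lemma~\ref{lem rank} follows an idea of Simon \cite{Si}, and doubling is propagated by a similar approximation in \cite{LS}. Counting the scales where a monotone quantity drops, and deducing translation invariance from homogeneity about several points, is the method of quantitative stratification \cite{CNV}. That method was used in higher co-dimension in \cite{EJS}.

Section~\ref{sec pre} contains notation and standard facts. In Section~\ref{sec model} we expand the solutions of the model systems at the boundary. Section~\ref{sec gen} transfers this information to a general operator, and the Carleson estimates are proved in Section~\ref{sec proofs}.

\section{Preliminaries}\label{sec pre}

Constants may always depend on $n$, $\ell$ and $\mu_0$, and they are uniform over the compact set $\cA_0$. Balls are centered on $\Gamma$. We write
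\[
\|u\|_{x,r}=E_u(x,r)^{1/2},\qquad \|u\|_r=\|u\|_{0,r},\qquad
D_j(u;x,r)=\inf_{P\in\cP_j}\|u-P\|_{x,r}.
\]
Since $m(B(x,r))=cr^{d+1}$,
\begin{equation}\label{incl}
\|u\|_{y,s}\le(r/s)^{(d+1)/2}\|u\|_{x,r}\qquad\text{when }B(y,s)\subset B(x,r),
\end{equation}
and the same holds for $D_j$. The components of a function along an orthonormal basis of spherical harmonics are orthogonal for each $\|\cdot\|_{x,r}$. In particular the spaces $\cP_j$ are mutually orthogonal, and when $E_u(x,r)>0$,
\begin{equation}\label{orth}
\beta_{u,j}(x,r)<\tfrac12\ \text{ for at most one value of }j .
\end{equation}

Let $H_0(B)$ be the completion of $C_0^\infty(B\setminus\Gamma)$ for the norm $\|\nabla\cdot\|_{L^2(m)}$. A \emph{solution in $B$ that vanishes on $\Gamma$} is a weak solution $u$ of $\LL u=0$ in $B\setminus\Gamma$ such that $\chi u\in H_0(B)$ for all $\chi\in C_0^\infty(B)$. This is the zero trace condition of \cite{DFM1,DLM2}. We denote by $\cS(\A,B)$ the space of such solutions with $\nabla u\in L^2(B,m)$. Inhomogeneous problems in $H_0(B)$ are solved with the Lax--Milgram theorem.

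Let $u\in\cS(\A,B(x,r))$ and $0<r'<r$. Hardy's inequality in the variable $\rho$, and the usual proof of Caccioppoli's inequality, give
\begin{gather}
\int_{B(x,r)}\frac{|u|^2}{\rho^2}\,dm\le4\int_{B(x,r)}|\nabla u|^2dm,\label{hardy}\\
\int_{B(x,r')}|\nabla u|^2dm\le\frac C{(r-r')^2}\int_{B(x,r)}|u|^2dm.\label{caccio}
\end{gather}
There is also an exponent $p>2$ such that
\begin{equation}\label{meyers}
\Big(\fint_{B(x,r')}|\nabla u|^pdm\Big)^{1/p}\le C_{r'/r}\,\|u\|_{x,r}.
\end{equation}
This is proved in \cite[Section 2]{DLM2} for real equations, from Caccioppoli's inequality, the weighted Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter V]{Gi}. The first holds for systems, the second applies to each component of $u$, and the third concerns only the function $|\nabla u|$. So the proof covers systems. A covering argument gives an arbitrary ratio $r'/r$.

\begin{lem}\label{lem comp}
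Let $\A^i$ satisfy \eqref{ell}, let $\A_0^i\in\cA_0$, and assume that $\int_B|\A^i-\A_0^i|^2dm\to0$. Let $u^i\in\cS(\A^i,B)$ have bounded energies. Then, along a subsequence, $\A^i_0\to\A_0\in\cA_0$, and $u^i$ converges in energy on all smaller balls to some $h\in\cS(\A_0,B)$.
\end{lem}

\begin{proof}
By \eqref{hardy} near $\Gamma$, and Rellich's theorem away from $\Gamma$, we may assume that $u^i\to h$ in $L^2_{\rm loc}(B,m)$ and that the gradients converge weakly. Then $h\in\cS(\A_0,B)$. For $\chi\in C_0^\infty(B)$, test both equations against $\chi^2(u^i-h)$. This gives
\[
\int\chi^2|\nabla(u^i-h)|^2dm\le C\int\big(|\nabla\chi|^2|u^i-h|^2+\chi^2|\A^i-\A_0|^2|\nabla h|^2\big)dm,
\]
which tends to $0$.
\end{proof}

We shall use the weak DKP condition through the numbers
\[
\gamma(x,r)=\inf_{\A_0\in\cA_0}\Big(\fint_{B(x,r)}|\A-\A_0|^2dm\Big)^{1/2}.
\]
They satisfy the analogue of \eqref{incl}. Notice that for two models, the norm $|\A_0-\A_0'|$ does not depend on the point.

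\begin{lem}[see {\cite[Section 5.1]{DLM2}}]\label{lem gamma}
If $\A$ satisfies the weak DKP condition with constant $M$ in $\Delta(z,2s)$, then
\[
\int_{\Delta(z,3s/2)}\int_0^{s/8}\gamma(x,r)^2\frac{drdx}r\le CMs^d,
\qquad
\gamma(z,r)^2\le CM\ \text{ for }r\le s/24 .
\]
\end{lem}

\begin{proof}
Let $\A_{x,r}$ attain the infimum in $\alpha(x,r)$, and put $r_i=(4/5)^ir$. Let $y\in\Delta(x,3r/2)$. Two consecutive regions in the list $W(x,r),W(y,r_0),W(y,r_1),\dots$ share a fixed fraction of their measure. Therefore
\[
\Big(\fint_{W(y,r_i)}|\A-\A_{x,r}|^2dm\Big)^{1/2}\le C\alpha(x,r)+C\sum_{l\le i}\alpha(y,r_l).
\]
By Fubini's theorem, the integral of any $f\ge0$ over $\Delta(x,r)\times\{r_{i+1}<|t|\le r_i\}$ is at most $Cr_i\int_{\Delta(x,3r/2)}\fint_{W(y,r_i)}f\,dm\,dy$. Summing in $i$,
\[
\gamma(x,r)^2\le C\alpha(x,r)^2+C\sum_{l\ge0}\Big(\frac9{10}\Big)^l\fint_{\Delta(x,3r/2)}\alpha(y,r_l)^2dy .
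\]
The first estimate follows by integration. For the second, use the first with $s=24r$, and the bound $\gamma(z,r)\le C\gamma(x,r')$ for $x\in\Delta(z,r)$ and $2r<r'<3r$.
\end{proof}

\section{Estimates for solutions of $\LL_0u=0$}\label{sec model}

\subsection{Expansion at the boundary}
The set
\[
\Sigma=\{\sigma_j-1+i:\ i,j\ge0\text{ integers}\}
\]
has finitely many points in each bounded interval. We list its elements as $0=s_0<s_1<\cdots$, and note that $a_*=2s_1$. For $s\in\Sigma$, let $\mathcal Q_s$ be the span of the functions $x^{\ba}\rho^iP$, where $P\in\cP_j$, $\ba$ is a multi-index, $i\ge0$ is an integer, and $|\ba|+i+\sigma_j=s+1$. Elements of $\mathcal Q_s$ are homogeneous of degree $s+1$, so $\|q\|_r=r^s\|q\|_1$ for $q\in\mathcal Q_s$. Also $\mathcal Q_0=\cP_0$.

\begin{prop}\label{prop model}
Let $\A_0\in\cA_0$ and $h\in\cS(\A_0,B_1)$.
\begin{enumerate}
\item[(i)] For $r<1$, $\sup_{B_r}|\nabla h|\le C_r\|h\|_1$.
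\item[(ii)] There are unique $h_s\in\mathcal Q_s$, $s\in\Sigma$, such that for all $S\ge0$ and $0<r\le1$,
\[
\Big\|h-\sum_{s<S}h_s\Big\|_r\le C_Sr^S\|h\|_1 .
\]
They satisfy $\LL_0h_s=0$ and $\|h_s\|_1\le C_s\|h\|_1$.
\item[(iii)] If $h_s=0$ for all $s$, then $h$ vanishes in every ball containing $0$ in which it is a solution.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $\|h\|_1=1$. In polar coordinates, the equation reads
\begin{equation}\label{polar}
\partial_\rho^2h+\rho^{-2}\Delta_\omega h=\partial_\rho\Theta_1h+\Theta_2h,
\end{equation}
where $\Theta_1=-d_0^{-1}\sum_i(\mathbf b_0^i+\mathbf c_0^i)\partial_{x_i}$ and $\Theta_2=-d_0^{-1}\sum_{i,i'}A_0^{ii'}\partial_{x_i}\partial_{x_{i'}}$. By \eqref{ell}, the coefficients of $\Theta_1$ and $\Theta_2$ are uniformly bounded.

\smallskip
\emph{Step 1: tangential regularity.} The equation is invariant under translations in $x$ and rotations in $t$. By difference quotients and \eqref{caccio}, the derivatives of $h$ along these motions are solutions that vanish on $\Gamma$. The operator $\Delta_\omega$ is a sum of squares of rotation fields. Applying \eqref{caccio} on nested balls, we get
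\[
\|\partial_x^{\ba}\Delta_\omega^qh\|_{1/2}\le C_q^{|\ba|+1}|\ba|!\qquad\text{for all }\ba\text{ and }q .
\]
Fix a real orthonormal basis of scalar spherical harmonics. Let $Y$ be an element of degree $j$, and put $\sigma=\sigma_j$ and $f(x,\rho)=\int h(x,\rho\omega)Y(\omega)d\omega$. By \eqref{polar}, $fY$ is a solution. We work in $U=\{|x|\le\frac14,\ 0<\rho\le\frac14\}$. Sobolev's embedding in $x$ shows that for $|x|\le\frac14$ and every $q$,
\begin{equation}\label{tang}
\partial_x^\ba f(x,0)=0,\qquad
\|\partial_\rho\partial_x^\ba f(x,\cdot)\|_{L^2(0,1/4)}\le C_q^{|\ba|+1}|\ba|!\,(1+j)^{-q}.
\end{equation}

\emph{Step 2: the Lipschitz bound.} Fix $x$. Put $\psi=\partial_\rho f-\sigma f/\rho$ and $\Phi=\partial_\rho\Theta_1f+\Theta_2f$. Both lie in $L^2(0,\frac14)$, by \eqref{tang} and Hardy's inequality. Since $\sigma(\sigma-1)=\lambda_j$, \eqref{polar} says that $\partial_\rho(\rho^\sigma\psi)=\rho^\sigma\Phi$. As $\rho^{-\sigma}\notin L^2(0,\frac14)$, it follows that
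\begin{equation}\label{psi}
\psi(\rho)=\rho^{-\sigma}\int_0^\rho z^\sigma\Phi(z)\,dz,\qquad|\psi(\rho)|\le\rho^{1/2}\|\Phi\|_{L^2}.
\end{equation}
Now $\partial_\rho(\rho^{-\sigma}f)=\rho^{-\sigma}\psi$ and $\sigma\ge1$, so
\[
|f(\rho)|\le(4\rho)^\sigma|f(\tfrac14)|+\int_\rho^{1/4}(\rho/z)^\sigma|\psi(z)|\,dz
\le C\rho\big(|f(\tfrac14)|+\|\Phi\|_{L^2}\big).
\]
The same applies to $\partial_x^\ba f$. Thus, in $U$ and for every $q$,
\begin{equation}\label{lip}
\rho^{-1}|\partial_x^\ba f|+|\partial_\rho\partial_x^\ba f|\le C_q^{|\ba|+1}|\ba|!\,(1+j)^{-q}.
\end{equation}
The number of basis elements of degree $j$, and their $C^1$ norms, grow polynomially in $j$. We may therefore sum over $Y$, and find that $|\nabla h|\le C$ in $B_{1/4}$. To get (i), apply this in small balls centered on $\Gamma$, and use interior estimates away from $\Gamma$, where the coefficients are smooth.

\smallskip
\emph{Step 3: $F=\rho^{-\sigma}f$ is analytic up to $\rho=0$.} In this step the constants may depend on $j$. An integration by parts in \eqref{psi} gives
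\begin{equation}\label{volt}
\partial_\rho F(\rho)=\Theta_1F(\rho)-\sigma\int_0^1z^{2\sigma-1}\Theta_1F(z\rho)\,dz+\rho\int_0^1z^{2\sigma}\Theta_2F(z\rho)\,dz .
\end{equation}
By \eqref{lip}, $|\partial_x^\ba F|\le C^{|\ba|+1}|\ba|!\,\rho^{-\eta}$ in $U$ for some $\eta\in(\mathbb Z+\frac12)\cap[\sigma-1,\sigma)$. Such a bound passes to $\partial_\rho\partial_x^\ba F$ by \eqref{volt}, with a larger $C$. Integrating from $\rho=\frac14$, we may then replace $\eta$ by $\max\{\eta-1,0\}$. After finitely many repetitions we reach $\eta=0$.

Let $A(i,l)=\max_{|\ba|=l}\sup_U|\partial_\rho^i\partial_x^\ba F|$, so that $A(0,l)\le C^{l+1}l!$. The $\rho$-derivative of the last term in \eqref{volt} is $\Theta_2F(\rho)-2\sigma\int_0^1z^{2\sigma}\Theta_2F(z\rho)dz$. Hence, differentiating \eqref{volt},
\[
A(i+1,l)\le CA(i,l+1)+CA(\max\{i-1,0\},l+2)\qquad\text{for }i,l\ge0 .
\]
By induction, $A(i,l)\le C^{i+l+1}(i+l)!$. So $F$ is the sum of its Taylor series near the origin.

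\smallskip
\emph{Step 4: conclusion.} Expand each $F$ in Taylor series, and let $h_s$ be the sum of those terms of the functions $\rho^\sigma FY$ that are homogeneous of degree $s+1$. This is a finite sum, and $\|h_s\|_1\le C_s$.

Given $S$, let $v$ be the projection of $h$ on the spherical harmonics of degree larger than $J$. It is a solution, and $\int|v|^2d\omega\le\lambda_J^{-1}\rho^2\int|\nabla v|^2d\omega$. By \eqref{caccio}, $\|v\|_{r/2}\le C\lambda_J^{-1/2}\|v\|_r$ for $r\le1$. Choose $J$ so large that $C\lambda_J^{-1/2}\le2^{-S}$ and $\sigma_J-1\ge S$. Then $\|v\|_r\le C_Sr^S$. Taylor's formula handles the finitely many remaining components, and the estimate in (ii) follows.

Uniqueness is clear. By induction on $s$, $h_s$ is a solution, because it is the limit in energy of $r^{-s-1}(h-\sum_{s'<s}h_{s'})(r\,\cdot)$ as $r\to0$.

Finally, if all the $h_s$ vanish, each $f$ vanishes near the origin by Step 3. Away from $\Gamma$ the system is elliptic with analytic coefficients, so $h$ is real analytic there \cite{MN}. Hence each $f$ vanishes in the whole half ball where it is defined. This proves (iii).
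\end{proof}

By translation and dilation, a solution $h\in\cS(\A_0,B(y,r))$ has an expansion at $y$. Its terms, still denoted by $h_s$, do not depend on $r$, and
\begin{equation}\label{exp}
\|h_s\|_{y,r}\le C_s\|h\|_{y,r},\qquad
\Big\|h-\sum_{s<S}h_s\Big\|_{y,r'}\le C_S\Big(\frac{r'}r\Big)^S\|h\|_{y,r}\quad\text{for }r'\le r .
\end{equation}

\subsection{Order of vanishing and distance to $\cP_j$}

\begin{lem}\label{lem order}
For every $N'\ge1$ there is $\Lambda>0$ such that, if $h\in\cS(\A_0,B_{3/4})$ and $\|h\|_{3/4}\le N'\|h\|_{1/2}$, then
\[
\|h\|_{y,r}\ge r^\Lambda\|h\|_{1/2}\qquad\text{for }y\in\Delta_{1/2}\text{ and }0<r\le\tfrac18 .
\]
\end{lem}

\begin{proof}
Otherwise there are solutions $h^i$ of model systems, points $y_i\in\Delta_{1/2}$ and radii $r_i\le\frac18$, with $\|h^i\|_{1/2}=1$, $\|h^i\|_{3/4}\le N'$ and $\|h^i\|_{y_i,r_i}<r_i^i$. By Lemma~\ref{lem comp} we may assume that $y_i\to y$ and $h^i\to h$, where $h$ solves a model system and $\|h\|_{1/2}=1$.

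By \eqref{exp}, the terms of the expansion of $h^i$ at $y_i$ satisfy $\|h^i_s\|_{y_i,1}\le C_sr_i^{i-s}$, which tends to $0$. The second part of \eqref{exp} then gives $\|h\|_{y,r}\le C_SN'r^S$ for all $S$ and all $r\le\frac18$. So the expansion of $h$ at $y$ is zero, and $h=0$ by Proposition~\ref{prop model}(iii). This is a contradiction.
\end{proof}

The next lemma replaces the key decay lemma of \cite{DLM2}.

\begin{lem}\label{lem key}
Given $J\ge0$ and $\eta>0$, there are $\theta\in(0,1)$ and $K\ge4$ such that for $j\le J$ and $h\in\cS(\A_0,B_{K/2})$,
\[
D_j(h;0,1)\le\eta K^{1-\sigma_j}D_j(h;0,K/2)+\eta\,\theta^{1-\sigma_j}\Big(\fint_{\Delta_1}D_j(h;y,\theta)^2dy\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Subtracting an element of $\cP_j$, we may assume that $D_j(h;0,K/2)=\|h\|_{K/2}$. Let $s^+$ be the element of $\Sigma$ that follows $\sigma_j-1$, and let $q=\sum_{s<s^+}h_s$. By \eqref{exp},
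\begin{equation}\label{rem}
\|h-q\|_2\le CK^{-s^+}\|h\|_{K/2}.
\end{equation}
By the definition of $\mathcal Q_s$, we have $q=P+q'$, where $P\in\cP_j$ and $q'$ involves only spherical harmonics of degree less than $j$. If $j=0$, then $q'=0$ and \eqref{rem} gives the result for $K$ large.

Let $j\ge1$. We claim that for $0<\theta<1$,
\begin{equation}\label{grow}
\|q'\|_1^2\le C\theta^{2(1-\sigma_{j-1})}\fint_{\Delta_1}\|q'\|_{y,\theta}^2\,dy .
\end{equation}
By orthogonality, it suffices to treat a solution $q'=\rho^\sigma F(x,\rho)Y$, where $Y$ is a basis element, $\sigma\le\sigma_{j-1}$, and $F=\sum_i\rho^iF_i(x)$ is a polynomial of degree at most $\sigma_j$. By \eqref{volt},
\[
(i+1)F_{i+1}=\frac{\sigma+i}{2\sigma+i}\,\Theta_1F_i+\frac1{2\sigma+i}\,\Theta_2F_{i-1}\qquad(F_{-1}=0).
\]
So $F_0$ controls all the coefficients of $F$, and $\|q'\|_1^2\le C\fint_{\Delta_1}|F_0|^2$. On the other hand, $\rho^\sigma F_0(y)Y$ is the first term of the expansion of $q'$ at $y$. Thus \eqref{exp} gives $\theta^{\sigma-1}|F_0(y)|\le C\|q'\|_{y,\theta}$, and \eqref{grow} follows.

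By orthogonality and \eqref{incl}, for $y\in\Delta_1$,
\[
\|q'\|_{y,\theta}=D_j(q;y,\theta)\le D_j(h;y,\theta)+C_\theta\|h-q\|_2 .
\]
Since $D_j(h;0,1)\le\|q'\|_1+C\|h-q\|_2$, we deduce from \eqref{rem} and \eqref{grow} that
\[
D_j(h;0,1)\le C\theta^{1-\sigma_{j-1}}\Big(\fint_{\Delta_1}D_j(h;y,\theta)^2dy\Big)^{1/2}+C_\theta K^{-s^+}\|h\|_{K/2}.
\]
Recall that $\sigma_{j-1}<\sigma_j$ and $s^+>\sigma_j-1$. Choose $\theta$ small, and then $K$ large, for all $j\le J$ at once.
\end{proof}

\section{Extension to a general operator $\LL$}\label{sec gen}

\subsection{Approximation with a linear error}
A direct comparison of $u$ with a solution of a model system gives an error of order $\gamma^\eta$, for some small $\eta$. We improve the exponent to $1$ by repeating the comparison.

\begin{lem}\label{lem approx}
Let $u\in\cS(\A,B(x,r))$, and let $\A_0$ attain the infimum in $\gamma(x,r)$. Then there is $h\in\cS(\A_0,B(x,3r/4))$ such that
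\[
\|u-h\|_{x,3r/4}\le C\gamma(x,r)\|u\|_{x,r}.
\]
\end{lem}

\begin{proof}
Take $B(x,r)=B_1$, and write $\gamma=\gamma(0,1)\le2\mu_0$. Let $\frac34\le r''<r'<r\le1$ and $v\in\cS(\A,B_r)$. The constants may depend on these radii. Let $g\in v+H_0(B_{r'})$ solve $\LL_0g=0$. By the energy estimate, H\"older's inequality and \eqref{meyers},
\[
\|v-g\|_{r'}\le C\Big(\fint_{B_{r'}}|\A-\A_0|^2|\nabla v|^2dm\Big)^{1/2}\le C\gamma^\eta\|v\|_r,\qquad\eta=1-\frac2p .
\]
By Proposition~\ref{prop model}(i), $|\nabla g|\le C\|v\|_r$ in $B_{r''}$. Hence the solution $z\in H_0(B_{r''})$ of $\LL z=-\LL g=(\LL_0-\LL)g$ satisfies $\|z\|_{r''}\le C\gamma\|v\|_r$. Thus in $B_{r''}$,
\[
v=g+z+v',\qquad\text{with }v'\in\cS(\A,B_{r''})\text{ and }\|v'\|_{r''}\le C\gamma^\eta\|v\|_r .
\]
Start from $v=u$, and repeat this with $v'$ in place of $v$. Do so $\lceil1/\eta\rceil$ times in all, with equally spaced radii that decrease from $1$ to $\frac34$. Let $h$ be the sum of the functions $g$. Then $u-h$ is the sum of the functions $z$ and of the last $v'$, and each of them has norm at most $C\gamma\|u\|_1$.
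\end{proof}

\subsection{A discrete frequency}\label{sec rank}
In this subsection and in Lemma~\ref{lem twosided}, we fix $N>1$ that is not of the form $4^{\sigma_j-1}$, and constants may depend on $N$. Let $J$ be the largest $j$ with $4^{\sigma_j-1}<N$, and put
\[
b(x,r)=\min_{j\le J}\beta_{u,j}(x,r),\qquad\text{so that}\quad\beta_u^N=\one_{\cG_N}\,b .
\]
Let $S_i=(s_i+s_{i+1})/2$. Given an integer $I$ and $\kappa\in(0,\frac12)$, define the \emph{rank} $\nu(y,r)$ as the smallest $i\in\{0,\dots,I\}$ such that
\[
\|u\|_{y,\kappa r}\ge\kappa^{S_i}\|u\|_{y,r}>0 .
\]
If there is no such $i$, set $\nu(y,r)=I+1$.

\begin{lem}\label{lem rank}
One can choose $I$, $\kappa$ and $\eps_0>0$ so that the following holds whenever $u\in\cS(\A,B(x,r))$ and $\gamma(x,r)\le\eps_0$.
\begin{enumerate}
\item[(a)] $\nu(x,\kappa r)\le\nu(x,r)$.
\item[(b)] If $(x,r)\in\cG_N$, then $\nu(y,r/8)\le I$ for all $y\in\Delta(x,r/2)$.
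\end{enumerate}
\end{lem}

\begin{proof}
Take $B(x,r)=B_1$, and let $h$ be given by Lemma~\ref{lem approx}. We choose $I$ first, then $\kappa$, then $\eps_0$.

We begin with (b). Normalize $\|u\|_{1/2}=1$, so that $\|u\|_1\le\sqrt N$. For $\eps_0$ small, $\|h\|_{1/2}\ge\frac12$ and $\|h\|_{3/4}\le C\sqrt N$. Lemma~\ref{lem order} provides an exponent $\Lambda=\Lambda(N)$, and we fix $I$ with $S_I\ge\Lambda+1$. If $\eps_0$ is small in terms of $\kappa$, then
\[
\|u\|_{y,\kappa/8}\ge\tfrac14(\kappa/8)^\Lambda,\qquad\text{while}\quad\|u\|_{y,1/8}\le C\sqrt N .
\]
For $\kappa$ small, the quotient is at least $\kappa^{S_I}$.

For (a), we may assume that $i=\nu(0,1)\le I$ and $\|u\|_1=1$. Thus $\|u\|_\kappa\ge\kappa^{S_i}$. Let $q=\sum_{s\le s_i}h_s$. By \eqref{exp} and \eqref{incl}, if $\eps_0$ is small in terms of $\kappa$,
\[
\|u-q\|_{r}\le Cr^{s_{i+1}}\qquad\text{for }r=\kappa\text{ and }r=\kappa^2,
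\]
with $C$ independent of $\kappa$. Since $s_{i+1}>S_i$, we get $\|q\|_\kappa\ge\frac12\|u\|_\kappa$ for $\kappa$ small. Next, apply \eqref{exp} to $q$:
\[
\|q\|_{\kappa^2}\ge c\max_{s\le s_i}\|h_s\|_{\kappa^2}\ge c\,\kappa^{s_i}\max_{s\le s_i}\|h_s\|_\kappa\ge c'\kappa^{s_i}\|u\|_\kappa .
\]
As $\kappa^{2s_{i+1}}\le\kappa^{s_{i+1}}\|u\|_\kappa$, we obtain
\[
\|u\|_{\kappa^2}\ge\big(c'\kappa^{s_i}-C\kappa^{s_{i+1}}\big)\|u\|_\kappa\ge\kappa^{S_i}\|u\|_\kappa
\]
for $\kappa$ small, because $s_i<S_i<s_{i+1}$. Hence $\nu(0,\kappa)\le i$.
\end{proof}

From now on $I$, $\kappa$ and $\eps_0$ are fixed. If the rank is constant over many scales at many points, then $u$ is close to some $\cP_j$.

\begin{lem}\label{lem rigid}
Given $K\ge1$ and $\eps_1>0$, there are an integer $L$ with $\kappa^{-L}\ge K$, and $\eps_2>0$, with the following property. Assume that $u\in\cS(\A,B(x,\kappa^{-L}r))$, $\gamma(x,\kappa^{-L}r)\le\eps_2$ and $(x,r)\in\cG_N$. Assume also that the set
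\[
Z=\big\{y\in\Delta(x,r/2):\ \nu(y,\kappa^lr/8)\text{ is the same for all integers }|l|\le L\big\}
\]
satisfies $|Z|\ge\frac12|\Delta(x,r/2)|$. Then $b(x,Kr)\le\eps_1$.
\end{lem}

\begin{proof}
Suppose not. For each large $L$, take a counterexample $u^L$ with $x=0$, $r=1$, $\|u^L\|_{1/2}=1$, and with $\eps_2=\kappa^{L(d+1)}$. The $L^2(B_{\kappa^{-L}},m)$ distance from the coefficients to $\cA_0$ then tends to $0$.

The set $Z$ contains $d+1$ points that span a simplex of volume at least $c(d)$. Passing to a subsequence, we may assume that they converge to affinely independent points $y_0,\dots,y_d$, and that the constant values $i_0,\dots,i_d$ of the rank at these points do not depend on $L$. By Lemma~\ref{lem rank}(b), these values are at most $I$. The definition of the rank now shows that the energies of $u^L$ are bounded on every fixed ball. By Lemma~\ref{lem comp} and a diagonal argument, we may assume that $u^L$ converges in energy on every ball to a solution $h$ of a model system in $\R^n$. Moreover $\|h\|_{1/2}=1$ and $\|h\|_1^2\le N$.

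Fix $p\in\{0,\dots,d\}$, and write $y=y_p$ and $i=i_p$. For all $r\in\frac18\kappa^{\mathbb Z}$,
\[
\kappa^{S_i}\|h\|_{y,r}\le\|h\|_{y,\kappa r},
\qquad\text{and}\qquad
\|h\|_{y,\kappa r}\le\kappa^{S_{i-1}}\|h\|_{y,r}\ \text{ if }i\ge1 .
\]
So $\|h\|_{y,r}=O(r^{S_i})$ as $r\to\infty$, and $\|h\|_{y,r}=O(r^{S_{i-1}})$ as $r\to0$ if $i\ge1$. By \eqref{exp}, the terms of the expansion of $h$ at $y$ satisfy $\|h_s\|_{y,1}\le C_sr^{-s}\|h\|_{y,r}$ for all $r$. Hence $h_s=0$ for $s\ne s_i$. By Proposition~\ref{prop model}(iii), $h=h_{s_i}$.

Thus $h$ is homogeneous about each $y_p$. The degrees agree, as one sees by letting $r\to\infty$ in $\|h\|_{y_p,r}$. Subtracting Euler's identities at $y_p$ and $y_0$ gives $(y_p-y_0)\cdot\nabla_xh=0$. So $h$ is homogeneous and independent of $x$, and \eqref{polar} shows that $h\in\cP_j$ for some $j$. Finally $4^{\sigma_j-1}=\|h\|_1^2/\|h\|_{1/2}^2\le N$, so $j\le J$. Therefore $b(0,K)$, computed for $u^L$, tends to $0$. This is a contradiction.
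\end{proof}

\subsection{Decay estimates}

\begin{lem}\label{lem twosided}
There are $\theta\in(0,1)$, $K\ge4$ and $\eps_1,C>0$ such that, if $u\in\cS(\A,B(x,Kr))$ and $b(x,Kr)\le\eps_1$, then
\begin{equation}\label{twosided}
\beta_u^N(x,r)\le\frac14\beta_u^N(x,Kr)+\frac14\fint_{\Delta(x,r)}\beta_u^N(y,\theta r)\,dy+C\gamma(x,Kr)^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $x=0$ and $r=1$; we may assume that $\|u\|_K>0$. Let $\eta=\eta(d)$ be small, and let $\theta$ and $K$ be given by Lemma~\ref{lem key}. Choose $j\le J$ with $\beta_{u,j}(0,K)\le\eps_1$, and write $s=\sigma_j-1$. Apply Lemma~\ref{lem key} to the function $h$ that Lemma~\ref{lem approx} provides in $B_K$. With \eqref{incl}, this gives
\begin{multline}\label{two1}
D_j(u;0,1)\le2^{\frac{d+1}2}\eta K^{-s}D_j(u;0,K)\\
+\eta\,\theta^{-s}\Big(\fint_{\Delta_1}D_j(u;y,\theta)^2dy\Big)^{1/2}+C\gamma(0,K)\|u\|_K .
\end{multline}

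Let $P\in\cP_j$ be the best approximation of $u$ in $B_K$. Normalize $u$ so that $\|P\|_1=1$; then $\|P\|_{y,r'}=(r')^s$ for all $y$ and $r'$. By \eqref{incl},
\[
\|u-P\|_{y,r'}\le C\sqrt{\eps_1}\,(r')^s\qquad\text{whenever }B(y,r')\subset B_K\text{ and }r'\ge\theta/2 .
\]
Recall that $4^s<N$. If $\eps_1$ is small, then at $(0,1)$, at $(0,K)$, and at $(y,\theta)$ for $y\in\Delta_1$, three things hold. The norm of $u$ is within a factor $2$ of that of $P$, the point lies in $\cG_N$, and $\beta_{u,j}<\frac12$. By \eqref{orth}, $\beta_u^N=\beta_{u,j}$ at all these points. Squaring \eqref{two1} now gives \eqref{twosided}, provided that $\eta$ is small enough.
\end{proof}

Near $\cP_0$ there is true decay, and we can keep the sharp rate.

\begin{prop}\label{prop decay}
There are $\theta\in(0,\frac14)$ and $\eps_3,C>0$ with the following property. Let $u\in\cS(\A,B_1)$ be nonzero. Assume that $\beta_{u,0}(0,1)\le\eps_3^2$, and that $\gamma(0,r)\le\delta\le\eps_3$ for all $r\le1$. Then for $0<r\le1$ we have $\beta_{u,0}(0,r)\le\frac12$, $\|u\|_{\theta r}\ge\frac12\|u\|_r>0$, and
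\begin{equation}\label{decay}
\beta_{u,0}(0,r)\le Cr^{a_*}+C\delta^2r^{a_*/2}+C\sum_{l\ge1:\ \theta^{-l}r\le1}4^{-l}\gamma(0,\theta^{-l}r)^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $s=s_1=a_*/2$ and $D(v;r)=D_0(v;0,r)$. For a solution $h$ of a model system, \eqref{exp} applied to $h-P$, $P\in\cP_0$, gives $D(h;r')\le C(r'/r)^sD(h;r)$. By Lemma~\ref{lem approx}, we can fix $\theta<\frac14$ so that
\begin{equation}\label{onestep}
D(v;\theta r)\le\tfrac18\theta^{s/2}D(v;r)+C\gamma(0,r)\|v\|_r\qquad\text{for all }v\in\cS(\A,B_r).
\end{equation}
By \eqref{incl}, $\beta_{u,0}(0,r)\le C\eps_3^2$ for $\theta<r\le1$. After a dilation, it is thus enough to consider the radii $r_i=\theta^i$. Put $e_i=\|u\|_{r_i}$, $b_i=D(u;r_i)/e_i$ and $\gamma_i=\gamma(0,r_i)$, and normalize $e_0=1$.

\smallskip
\emph{A first estimate.} Elements of $\cP_0$ have the same norm in all balls, so $e_{i+1}\ge(1-Cb_i)e_i$ by \eqref{incl}. As long as $b_i$ is small, we get $e_{i+1}\ge e_i/2$, and $b_{i+1}\le\frac14b_i+C\delta$ by \eqref{onestep}. For $\eps_3$ small, induction gives, for all $i$,
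\begin{equation}\label{first}
b_i\le4^{-i}b_0+C\delta,\qquad e_{i+1}\ge e_i/2,\qquad e_i\ge c\,r_i^{C\delta}\ge c\,r_i^{s/4}.
\end{equation}
It remains to prove \eqref{decay}.

\smallskip
\emph{Removing the non-affine part at the top scale.} Let $\A_0$ and $h$ be given by Lemma~\ref{lem approx} in $B_1$, and put $g=h-h_0$, where $h_0\in\cP_0$ is the first term of the expansion of $h$. By \eqref{exp} and Proposition~\ref{prop model}(i), $|\nabla g|\le Cr^s$ in $B_r$ for $r\le\frac14$. The best models for $B_{r_i}$ and $B_{r_{i+1}}$ differ by at most $C\delta$, so
\[
\fint_{B_{r_i}}|\A-\A_0|^2dm\le C(1+i)^2\delta^2 .
\]
For $i\ge1$, let $z_i\in H_0(B_{r_i})$ solve $\LL z_i=-\LL g=(\LL_0-\LL)g$. Then $\|z_i\|_{r_i}\le C(1+i)\delta r_i^s$, and $u-g-z_i\in\cS(\A,B_{r_i})$. Apply \eqref{onestep} to this solution, and use $\gamma_i\le\delta$:
\[
D(u-g;r_{i+1})\le\tfrac18\theta^{s/2}D(u-g;r_i)+C\gamma_ie_i+C(1+i)\delta r_i^s .
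\]
By \eqref{first}, the numbers $b_i'=D(u-g;r_i)/e_i$ satisfy
\[
b'_{i+1}\le\tfrac14\theta^{s/2}b'_i+C\gamma_i+C\delta r_i^{s/2}\qquad\text{for }i\ge1 .
\]
Since $u-g-h_0=u-h$, we also have $b_1'\le C\delta$. Therefore
\[
b_i'\le C\delta r_i^{s/2}+C\sum_{l<i}4^{l-i}\gamma_l .
\]
Finally, $b_i\le b_i'+\|g\|_{r_i}/e_i\le b_i'+Cr_i^{s-C\delta}$. The inequality $r^{-C\delta}\le1+C\delta\log(1/r)\,r^{-C\delta}$ shows that $r^{s-C\delta}\le r^s+C\delta r^{s/2}$. Squaring, we get \eqref{decay}.
\end{proof}

\section{Proof of the Carleson estimates}\label{sec proofs}

\subsection{Proof of Theorem~\ref{mt}}
Increasing $N$ slightly enlarges $\cG_N$ and does not change the range of $j$ in \eqref{defbetaN}. So we may assume that $N$ is as in Section~\ref{sec rank}. Let $I,\kappa,\eps_0$ be given by Lemma~\ref{lem rank}, then $\theta,K,\eps_1$ by Lemma~\ref{lem twosided}, and then $L,\eps_2$ by Lemma~\ref{lem rigid}. Put $r_0=\kappa^L/8$. All constants may depend on $N$.

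Let $\Delta\subset\Delta(x_0,R/2)$ be a surface ball. By translation and dilation we may take $\Delta=\Delta_1$. Then $B_2\subset B(x_0,R)$, and by Lemma~\ref{lem gamma},
\begin{equation}\label{gam}
\int_{\Delta_{3/2}}\int_0^{1/8}\gamma(x,r)^2\frac{drdx}r\le CM .
\end{equation}
Since $\beta_u^N\le1$, it suffices to bound the integral of $\beta_u^N$ over $\Delta_1\times(0,r_0)$.

\smallskip
\emph{Step 1: the rank rarely changes.} Let $\mathcal J$ be the set of $(y,r)\in\Delta_{3/2}\times(0,\frac18]$ such that $\nu(y,\kappa r)\ne\nu(y,r)$. By Lemma~\ref{lem rank}(a), the rank can increase only when $\gamma(y,r)>\eps_0$. It takes values in $\{0,\dots,I+1\}$, so
\[
\one_{\mathcal J}(y,r)\le\nu(y,r)-\nu(y,\kappa r)+2(I+1)\eps_0^{-2}\gamma(y,r)^2 .
\]
The integral of $\nu(y,r)-\nu(y,\kappa r)$ against $dr/r$, over any interval $(\zeta,\frac18)$, telescopes and is at most $(I+1)\log(1/\kappa)$. With \eqref{gam}, this gives
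\begin{equation}\label{jump}
\iint_{\mathcal J}\frac{dydr}r\le C(1+M).
\end{equation}

\emph{Step 2: $u$ is usually close to some $\cP_j$.} Let
\[
\mathcal B=\big\{(x,r)\in\cG_N:\ x\in\Delta_1,\ r<r_0,\ b(x,Kr)>\eps_1\big\}.
\]
If $(x,r)\in\mathcal B$, then by Lemma~\ref{lem rigid} either $\gamma(x,\kappa^{-L}r)>\eps_2$, or the rank changes at one of the scales $\kappa^lr/8$ for at least half of the points of $\Delta(x,r/2)$. Hence, for $x\in\Delta_1$ and $r<r_0$,
\[
\one_{\mathcal B}(x,r)\le\eps_2^{-2}\gamma(x,\kappa^{-L}r)^2+2\sum_{|l|\le L}\fint_{\Delta(x,r/2)}\one_{\mathcal J}(y,\kappa^lr/8)\,dy .
\]
By Fubini's theorem, \eqref{gam} and \eqref{jump},
\begin{equation}\label{bad}
\iint_{\mathcal B}\frac{dxdr}r\le C(1+M).
\end{equation}

\emph{Step 3: absorption.} For all $x\in\Delta_1$ and $r<r_0$,
\begin{equation}\label{all}
\beta_u^N(x,r)\le\frac14\beta_u^N(x,Kr)+\frac14\fint_{\Delta(x,r)}\beta_u^N(y,\theta r)\,dy+C\gamma(x,Kr)^2+\one_{\mathcal B}(x,r).
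\end{equation}
Indeed, this is trivial if $(x,r)\notin\cG_N$ or $(x,r)\in\mathcal B$, and otherwise it is Lemma~\ref{lem twosided}. For $0<\zeta<r_0$, let
\[
X_\zeta=\int_{\Delta_1}\int_\zeta^{r_0}\beta_u^N(x,r)\frac{drdx}r<\infty ,
\]
and integrate \eqref{all} over the same region. As $\beta_u^N\le1$, the first term on the right contributes at most $\frac14X_\zeta+C\log K$. For the second term, note that
\[
\int_{\Delta_1}\fint_{\Delta(x,r)}\beta_u^N(y,\theta r)\,dy\,dx\le\int_{\Delta_1}\beta_u^N(y,\theta r)\,dy+Cr .
\]
So it contributes at most $\frac14X_\zeta+C\log(1/\theta)+C$. By \eqref{gam} and \eqref{bad}, we conclude that $X_\zeta\le\frac12X_\zeta+C(1+M)$. Letting $\zeta\to0$ proves the theorem. \qed

\subsection{Positive solutions and the order of vanishing}\label{sec cons}
We first deduce \eqref{old1} from Theorem~\ref{mt}. Let $\ell=1$, let $\A$ be real, and let $u\ge0$ be nonzero. Normalize as above, and let $x\in\Delta_1$ and $r<\frac12$. By \cite[Section 2]{DLM2} and Harnack's inequality,
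\[
u\approx r\|u\|_{x,r}\qquad\text{on }\Delta(x,r/2)\times\{r/8<|t|<r/2\}.
\]
Comparing the radii $r$ and $r/2$, we see that $(x,r)\in\cG_N$ for some $N=N(n,\mu_0)$. The average $\bar u$ of $u$ over $\omega$ satisfies the same estimate on this set, so $\|\bar u\|_{x,r}\ge c\|u\|_{x,r}$ by \eqref{hardy}. By orthogonality, $\beta_{u,j}(x,r)\ge c^2$ for all $j\ge1$. Hence $\beta_{u,0}(x,r)\le C\beta_u^N(x,r)$. The radii $r\ge\frac12$ contribute at most $C$, and \eqref{old1} follows. Only the weak DKP condition in $\Delta(x_0,R)$ was used.

\begin{proof}[Proof of Corollary~\ref{cor order}]
For almost every $x$, the functions $\gamma(x,r)^2$ and $\beta_u^N(x,r)$, $N\in\mathbb N$, are integrable against $dr/r$ near $0$. Fix such an $x$. Since $\gamma(x,r)\le C\gamma(x,r')$ for $r\le r'\le2r$, we have $\gamma(x,r)\to0$.

If (1) fails, there is $N$ such that $(x,r)\in\cG_N$ for arbitrarily small $r$. Pick one such $r$, small enough. By Lemma~\ref{lem rank}, $\nu(x,\kappa^lr/8)\le I$ for all $l\ge0$. By \eqref{incl}, there is then an integer $N'$ such that $(x,r)\in\cG_{N'}$ for all small $r$.

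It follows that $\beta_u^{N'}(x,r)\le C\beta_u^{N'}(x,r')$ for small $r\le r'\le2r$, and hence that $\beta_u^{N'}(x,r)\to0$. By \eqref{orth} and continuity in $r$, the index $j$ that attains the minimum in \eqref{defbetaN} is constant for small $r$. This gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{mt2} and Corollary~\ref{cor green}}
We may assume that $u\not\equiv0$. In case (a), if $M$ is larger than a fixed constant, \eqref{eq mt2} follows from \eqref{old1}. So in both cases we may take $M$ as small as we wish. By Lemma~\ref{lem gamma},
\begin{equation}\label{gsmall}
\gamma(x,r)^2\le CM\qquad\text{for }x\in\Delta(x_0,R/2)\text{ and }r\le R/100 .
\end{equation}

We claim that for some $R_1=cR\le R/100$, we have $E_u(x,R_1)>0$ and $\beta_{u,0}(x,R_1)\le\eps_3^2$ for all $x\in\Delta(x_0,R/2)$. In case (b) this follows from \eqref{incl}, with $R_1=R/100$. In case (a) we use the corollary that ends \cite[Section 5.1]{DLM2}. It says that there is $\tau_0=\tau_0(n,\mu_0)\in(0,1)$ such that
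\[
\beta_{u,0}(x,\tau_0r)\le\tfrac12\beta_{u,0}(x,r)+C\gamma(x,r)^2
\]
for positive solutions in $B(x,5r)$ that vanish on $\Gamma$. A bounded number of iterations, together with \eqref{gsmall}, proves the claim.

Proposition~\ref{prop decay} now applies in $B(x,R_1)$, with $\delta^2=CM$. For $r\le R_1$ it gives
\[
\beta_{u,0}(x,r)\le C\Big(\frac rR\Big)^{a_*}+CM\Big(\frac rR\Big)^{a_*/2}+C\sum_{l\ge1:\ \theta^{-l}r\le R_1}4^{-l}\gamma(x,\theta^{-l}r)^2 .
\]
Let $\Delta(y,s)\subset\Delta(x_0,\tau R)$, and integrate over $x\in\Delta(y,s)$ and $r\le\min\{s,R_1\}$. The first two terms contribute at most $C(\tau^{a_*}+M)s^d$. In the $l$-th term of the sum, use Lemma~\ref{lem gamma} where $\theta^{-l}r\le s/8$, and \eqref{gsmall} elsewhere. This term contributes at most $C4^{-l}(1+l)Ms^d$. Finally, radii $r\in(R_1,s)$ occur only if $\tau\ge c$, and they contribute at most $Cs^d\le C'\tau^{a_*}s^d$. This proves \eqref{eq mt2}. \qed

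\begin{proof}[Proof of Corollary~\ref{cor green}]
By Lemma~\ref{lem gamma}, $\gamma^2\le CM$ everywhere. For $R>1$ and $\zeta\in\C^\ell\setminus\{0\}$, let $u\in\zeta|t|+H_0(B_R)$ solve $\LL u=0$. Since $\zeta|t|$ solves every model system, $\|u-\zeta|t|\|_R\le C\sqrt M|\zeta|$. For $M$ small, Proposition~\ref{prop decay} and Theorem~\ref{mt2}(b) apply to $u$ in $B_R$.

In particular $\|u\|_1>0$ and $\beta_{u,0}(0,1)\le\frac12$. So the linear map that sends $\zeta$ to the best approximation of $u$ from $\cP_0$ in $B_1$ is injective, and hence onto $\cP_0$. Let $u_R$ be the solution whose best approximation is $\xi|t|$. Then $\|u_R\|_1\le2|\xi|$, and $\|u_R\|_{\theta^{-i}}\le2^{i+1}|\xi|$ as long as $\theta^{-i}\le R$.

As in Lemma~\ref{lem comp}, a sequence of the $u_R$, with $R\to\infty$, converges in energy on every ball to a solution $G$. Apply \eqref{eq mt2} to $u_R$ with $\tau=R^{-1/2}$, and conclude with Fatou's lemma.
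\end{proof}

\begin{thebibliography}{DFM2}

\bibitem[AEK]{AEK} V. Adolfsson, L. Escauriaza and C. Kenig, \emph{Convex domains and unique continuation at the boundary}, Rev. Mat. Iberoamericana 11 (1995).

\bibitem[BTZ]{BTZ} S. Bortz, T. Toro and Z. Zhao, \emph{Elliptic measures for Dahlberg--Kenig--Pipher operators: asymptotically optimal estimates}, arXiv:2105.12200.

\bibitem[CNV]{CNV} J. Cheeger, A. Naber and D. Valtorta, \emph{Critical sets of elliptic equations}, Comm. Pure Appl. Math. 68 (2015).

\bibitem[DFM1]{DFM1} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory for sets with higher co-dimensional boundaries}, Mem. Amer. Math. Soc. 274 (2021); arXiv:1702.05503.

\bibitem[DFM2]{DFM2} G. David, J. Feneuil and S. Mayboroda, \emph{Green function estimates on complements of low-dimensional uniformly rectifiable sets}, arXiv:2101.11646.

\bibitem[DLM1]{DLM1} G. David, L. Li and S. Mayboroda, \emph{Carleson measure estimates for the Green function}, Arch. Ration. Mech. Anal. 243 (2022); arXiv:2102.09592.

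\bibitem[DLM2]{DLM2} G. David, L. Li and S. Mayboroda, \emph{Carleson estimates for the Green function on domains with lower dimensional boundaries}, J. Funct. Anal. 283 (2022), 109553. Numbering as in arXiv:2107.08101.

\bibitem[EJS]{EJS} M. Engelstein, C. Jeznach and Y. Sire, \emph{Singular set estimates for solutions to elliptic equations in higher co-dimension}, preprint, 2025.

\bibitem[FL]{FL} J. Feneuil and L. Li, \emph{A Green function characterization of uniformly rectifiable sets of any codimension}, arXiv:2302.14087.

\bibitem[FLM]{FLM} J. Feneuil, L. Li and S. Mayboroda, \emph{Green functions and smooth distances}, arXiv:2211.05318.

\bibitem[Gi]{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem[LS]{LS} F. Lin and Z. Shen, \emph{Nodal sets and doubling conditions in elliptic homogenization}, Acta Math. Sin. (Engl. Ser.) 35 (2019).

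\bibitem[MN]{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10 (1957).

\bibitem[Si]{Si} L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in Harmonic mappings and minimal immersions, Lecture Notes in Math. 1161, Springer, 1985.

\bibitem[To]{To} X. Tolsa, \emph{Unique continuation at the boundary for harmonic functions in $C^1$ domains and Lipschitz domains with small constant}, Comm. Pure Appl. Math. 76 (2023).

\end{thebibliography}

\end{document}
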